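# Harnack's inequality for mixed type evolution equations: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paronetto stated a Harnack inequality for a De Giorgi class modelled on $\mu(x)u_t=\operatorname{div}(\lambda(x)Du)$, where $\mu$ may be positive, zero or negative. We show that in the mixed case it fails with the stated dependence of the constant. We prove the forward and backward inequalities under weaker hypotheses, with a constant that depends on one more geometric quantity. This dependence cannot be dropped, and it disappears when only one phase is present. The proof rests on two short lemmas. It also gives a Harnack inequality for weak solutions across a porous forward–backward interface.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be open. Put $w=|\mu|$ where $\mu\ne0$, and $w=\lambda$ where $\mu=0$. We assume hypotheses (H.1)–(H.3) of [1]: for some $q>2$ and $K\ge1$,

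$$
\lambda\in A_2,\qquad w\in A_\infty,\qquad
\frac rR\Big(\frac{w(B_r)}{w(B_R)}\Big)^{1/q}\le K\Big(\frac{\lambda(B_r)}{\lambda(B_R)}\Big)^{1/2}\tag{H}
$$

for concentric balls with $r<R$. The set $\Omega$ is the disjoint union of a null set $I$, the interface, and three open *phases* $\Omega_+,\Omega_-,\Omega_0$, on which $\mu$ is positive, negative and zero. Paronetto also assumes a doubling condition (H.4) for each phase, which we do not need.

The time scale of a ball $B$ of radius $r$ is
$$\tau(B)=r^2\,w(B)/\lambda(B).$$
*Mirror image* means the substitution $t\to-t$, $\mu\to-\mu$. The class $DG(\gamma)$ on $\Omega\times(0,T)$ is recalled in Section 2.

Let $0\le u\in DG(\gamma)$, $B=B_\rho(x_o)$, $5B\subset\Omega$, $\tau=\tau(B)$ and $0<\vartheta\le1$. The main theorem of [1], Theorem 7.1, asserts the following.

* **(i)** If $x_o\in\overline{\Omega_+}$ and $[t_o-\tau,\,t_o+\vartheta\tau+\tau(4B)]\subset(0,T)$, then $u(x_o,t_o)\le c\inf_{B\cap\Omega_+}u(\cdot,t_o+\vartheta\tau)$.
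* **(ii)** The mirror image of (i) holds.
* **(iii)** If $x_o\in\overline{\Omega_0}$ and $[t_o-\tau(4B),t_o+\tau(4B)]\subset(0,T)$, then $\sup u\le c\inf u$ on $(B\cap\Omega_0)\times\{|t-t_o|\le\vartheta\tau(4B)\}$. (The statement is printed with $\Omega_+$ in this product, but its proof concerns $\Omega_0$.)
* **(iv)** If $5B\subset\Omega_0$, then $\sup_Bu(\cdot,t)\le c\inf_Bu(\cdot,t)$ for a.e. $t$.

The constant $c$ is to depend only on $n,\gamma,\vartheta$ and the constants in (H) and (H.4), and in (iii) also on $w(4B)/\lambda(4B)$. Theorem 7.2 of [1] combines (i)–(iii) at points of $I$.

### Results

The definition of $DG(\gamma)$ in [1] contains a misprint (Remark 4). Read to the letter, it makes the class empty whenever two phases meet, and Theorem 2 below then proves the printed theorem in full. Once the misprint is repaired, the theorem cannot be proved at full strength, because it is false.

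**Theorem 1.** *Assertions (i), (ii), both versions of (iii), and Theorem 7.2 of [1] are false, already for $n=2$ and $w=\lambda=1$.*

From now on, suprema and infima of functions are essential.

**Theorem 2.** *Let $0\le u\in DG(\gamma)$, $B=B_\rho(x_o)$, $5B\subset\Omega$, $\tau=\tau(B)$ and $\theta,\kappa\in(0,1]$.*

*(a) Suppose that $B$ contains a ball of radius $\kappa\rho$ on which $\mu>0$ a.e. Let*
$$\theta\tau\le t_2-t_1\le\tau/\theta,\qquad (t_1-\theta\tau,t_2+\theta\tau)\subset(0,T),\qquad J_i=(t_i-\tfrac{\theta\tau}8,\,t_i+\tfrac{\theta\tau}8).$$
*Then*
$$\sup_{B\times J_1}u\le C\inf_{B\times J_2}u.\tag{1}$$
*If instead $\mu<0$ a.e. on that ball, (1) holds with $J_1$ and $J_2$ exchanged.*

*(b) If $B$ contains such balls of both signs, then $\sup_{B\times J}u\le C\inf_{B\times J}u$ for every interval $J$ of length at most $\tau/\theta$ whose $\theta\tau$-neighbourhood lies in $(0,T)$.*

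*(c) Assertion (iv) holds as stated.*

*Here $C$ depends only on $n,\gamma,\theta,\kappa$ and the constants in (H).*

Under the hypotheses of (i), some $\kappa>0$ always exists, because $\Omega_+$ is open. Also $\tau(4B)\ge K^{-2}\tau$ by (H). Taking $t_1=t_o$, $t_2=t_o+\vartheta\tau$ and $\theta=\min(\vartheta,K^{-2})$, we obtain (i), and likewise (ii), **with the single change that $c$ also depends on $\kappa$**. The infimum may even be taken over all of $B$. Pointwise values may be those of any representative between the essential lower and upper limits of $u$. If $B$ meets only one phase, then $\kappa=1$ and nothing is changed.

Part (b) gives Theorem 7.2, with the same change, wherever $\Omega_+$ and $\Omega_-$ meet. One point is left undecided. When $B$ meets $\Omega_0$ and just one parabolic phase, I do not prove a $\kappa$-dependent form of (iii), or of the equal-time bound on $B\cap\Omega_0$ in Theorem 7.2. Part (a) controls $B\cap\Omega_0$ at the shifted time instead.

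Contrary to [1, §4], solutions of mixed equations do not lie in $DG(\gamma)$ with a uniform $\gamma$ (Example 5). They need their own statement, which the same proof provides.

**Theorem 3.** *Let $u\ge0$, with $u\in L^2_{loc}(w\,dx\,dt)$ and $Du\in L^2_{loc}(\lambda\,dx\,dt)$, be a weak solution of*
$$\mu u_t=\operatorname{div}A,\qquad A\cdot Du\ge\lambda|Du|^2,\qquad |A|\le L\lambda|Du|.$$
*Suppose that every ball $B_r\subset5B$ contains a ball of radius $\kappa r$ on which $\mu>0$ a.e. or $\mu<0$ a.e. Then parts (a) and (b) of Theorem 2 hold for $u$, with $L$ in place of $\gamma$.*

This covers, for example, a Lipschitz interface between $\Omega_+$ and $\Omega_-$.

### Earlier work, and what is simpler here

Harnack's inequality for elliptic De Giorgi classes is due to DiBenedetto and Trudinger [2]. For parabolic classes, direct proofs were given by DiBenedetto [3], Gianazza and Vespri [4], and Kinnunen, Marola, Miranda and Paronetto [5]. Streamlined accounts are [6] and [7]. Weighted parabolic equations were treated in [8] and [9]. For $n=1$, $\mu=x$ and $\lambda=1$, the equation is a stationary kinetic equation, covered by [10]. For the mixed class I know only the argument of [1], and no earlier correction of it. The preprint [11] treats elliptic–parabolic solutions, and Example 5 should be compared with it.

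The usual proof combines five ingredients: a parabolic Sobolev inequality, De Giorgi iteration, propagation of measure in time, a shrinking lemma, and a clustering lemma (or a Hölder estimate, or a Krylov–Safonov covering). Ours is simpler even for one phase.

* Lemma 6 needs only Poincaré's inequality.
* Lemma 7 obtains propagation and shrinking at once, from a running maximum. Unless an elliptic phase is present, the energy inequality with initial data is never used.
* No clustering lemma, Hölder estimate or Krylov–Safonov covering is needed.
* The same two lemmas serve all three phases.

The level-set iteration and the pigeonholing of levels are De Giorgi's. Using Poincaré's inequality on small balls is familiar from proofs of Nash's inequality. The running maximum comes from F. Riesz's rising sun lemma. The final choice of a point goes back to Landis and to Krylov and Safonov, and is used in [1, 3, 4].

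## 2. The class and the counterexamples

A *truncation* of $u$ is a function $v=(u-k)_+$ or $v=(k-u)_+$ with $k\in\mathbb R$. Write $E^\varepsilon$ for the $\varepsilon$-neighbourhood of $E$, with $E^0=E$ and $\emptyset^\varepsilon=\emptyset$.

Take concentric balls and numbers $r,\delta>0$, $\varepsilon\ge0$ with $r+\delta+\varepsilon\le R$. Take times $s_0\le s_1<s_2<s_3$ with $s_2-s_1=(s_3-s_0)\delta^2/R^2$ and $B_R\times[s_0,s_3]\subset\Omega\times(0,T)$. Put
$$P=B_r\cap\Omega_+,\qquad\Sigma=I\cap\overline P,\qquad U(s,\varepsilon)=\big(P^\varepsilon\times(s,s_3)\big)\cup\big(\Sigma^\varepsilon\times(s_0,s_3)\big).$$
Define $P_0,\Sigma_0$ in the same way from $\Omega_0$.

By [1, Definition 4.1], $u\in DG(\gamma)$ if $u\in L^\infty_{loc}(0,T;L^2_{loc}(w))$, $Du\in L^2_{loc}(\lambda\,dx\,dt)$, and all truncations satisfy the following inequalities and their mirror images:

$$
\begin{aligned}
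&\sup_{(s_2,s_3)}\int_{P^\varepsilon}v^2\mu_++\sup_{(s_0,s_1)}\int_{\Sigma^\varepsilon}v^2\mu_-+\iint_{U(s_2,\varepsilon)}|Dv|^2\lambda\\
&\quad\le\gamma\Big[\sup_{(s_0,s_1)}\int_{\Sigma^{\delta+\varepsilon}\cap P}v^2\mu_++\sup_{(s_2,s_3)}\int_{\Sigma^{\delta+\varepsilon}}v^2\mu_-+\iint_{U(s_1,\delta+\varepsilon)}v^2\Big(\frac{\mu_+}{s_2-s_1}+\frac\lambda{\delta^2}\Big)\Big],
\end{aligned}\tag{D1}
$$

$$
\sup_{(s_0,s_3)}\int_Pv^2\mu_+\le\int_{B_{r+\delta}}v^2(\cdot,s_0)\mu_++\sup_{(s_0,s_3)}\int_{\Sigma^\delta}v^2\mu_-+\frac\gamma{\delta^2}\int_{s_0}^{s_3}\!\!\int_{(B_{r+\delta}\cap\Omega_+)\cup\Sigma^\delta}v^2\lambda,\tag{D2}
$$

$$
\int_{s_0}^{s_3}\!\!\int_{P_0^\varepsilon}|Dv|^2\lambda\le\gamma\Big[\sum_\pm\sup_{(s_0,s_3)}\int_{\Sigma_0^{\delta+\varepsilon}}v^2\mu_\pm+\frac1{\delta^2}\int_{s_0}^{s_3}\!\!\int_{P_0^{\delta+\varepsilon}}v^2\lambda\Big].\tag{D3}
$$

**Remark 4.** In [1] the first integral in (D1) is printed over $B_{r+\varepsilon}\cap\Omega_+$, although the cutoff used to derive it is only required to equal $1$ on $P^\varepsilon$. For $P=\emptyset$ the right side vanishes, so the printed class is empty if $B$ meets two phases. In that reading $\kappa=1$ in (i) and (ii), while the printed (iii) and Theorem 7.2 are void.

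Another possible repair keeps the printed integral but imposes (D1) only for centres in $\overline{\Omega_+}$. Our results hold for that class too. Theorem 2 uses only cases in which all versions coincide. In Theorem 1 the set $\Omega_+$ is convex, so $B_{r+\varepsilon}\cap\Omega_+\subset P^\varepsilon$ for such centres.

### Proof of Theorem 1

Let $\Omega=(-6,6)^2$, $T=40$, $0<\eta<1$, and
$$\lambda=1,\qquad\mu=\mathbf 1_{\{|x_1|<\eta\}},\qquad u(x,t)=e^{-t/\eta}(7+x_2).$$
Then $w=1$. A disc of radius $r$ centred in $\overline{\Omega_+}$ meets $\Omega_+$ in area comparable to $r\min(r,\eta)$. A disc centred in $\overline{\Omega_0}$ has at least half its area in $\Omega_0$. So the hypotheses of [1] hold with constants independent of $\eta$.

Take $\rho=\vartheta=1$, $t_o=20$ and $x_o=(\eta,0)$. Since $u(x,t_o)=e^{1/\eta}u(x,t_o+1)$ for every $x$, assertions (i), (iii) and Theorem 7.2 fail as $\eta\to0$. The mirror image refutes (ii). It remains to check that $u\in DG(\gamma)$ with an absolute constant $\gamma$.

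The mirror images of (D1) and (D2) have zero left side. Each truncation $v$ is convex and nonnegative in $x$, so Caccioppoli's inequality
$$\int_E|Dv|^2\le4\delta^{-2}\int_{E^\delta}v^2$$
holds at each time. This gives (D3) and bounds the gradient term in (D1).

Put $g=e^{-t/\eta}$, so that $|\partial_tv^2|\le26\,gv/\eta$. Let $\pm$ be $+$ for $v=(u-k)_+$ and $-$ otherwise. If $\pm y_2\ge\delta/4$ and $v(x)>0$, then
$$v(x+y)^2\ge\big(v(x)+g\delta/4\big)^2\ge\delta g\,v(x).\tag{2}$$
Let $E\subset\Omega_+$. Integrate (2) over $x\in E$ and over the rectangle $|y_1|<\delta/2$, $\delta/4<\pm y_2<\delta/2$. This rectangle has area $\delta^2/4$, and each translate of it meets $\Omega_+$ in area at most $\eta\delta/2$. Hence
$$\Big|\frac d{dt}\int_Ev^2\Big|\le\frac{26}\eta\int_Egv\le\frac{52}{\delta^2}\int_{E^\delta}v^2.\tag{3}$$
Take $E=P^\varepsilon\cap\Omega_+$, integrate from $s$ to $t\in(s_2,s_3)$, and average over $s\in(s_1,s_2)$. This completes (D1).

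For (D2), split $P$ into $P'=P\cap\Sigma^{\delta/2}$ and $P''=P\setminus P'$. By (3) with $\delta/2$,
$$\Big|\frac d{dt}\int_{P'}v^2\Big|\le\frac{208}{\delta^2}\int_{\Sigma^\delta}v^2.$$
We claim that $P''$ meets every vertical segment of length $\delta/4$ in length at most $2\eta$. This is trivial if $\delta\le8\eta$. If $\delta>8\eta$, the horizontal chord of $\overline{B_r}$ through a point of $P''$ misses $I$, since otherwise that point would be within $2\eta$ of $\Sigma$. So the height $h$ of the chord above the centre satisfies $r-|h|\le\sqrt{r^2-h^2}<\eta$, which proves the claim.

Now integrate (2) over $x\in P''$ and over the segment $y_1=0$, $\delta/4<\pm y_2<\delta/2$. We get
$$\Big|\frac d{dt}\int_{P''}v^2\Big|\le\frac{208}{\delta^2}\int_{B_{r+\delta}\cap\Omega_+}v^2.$$
Adding the two bounds and integrating in time gives (D2). ∎

This $u$ is also an exact solution of $\mu u_t=\operatorname{div}(aDu)$, where
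$$a=\begin{pmatrix}1&b\\-b&1\end{pmatrix},\qquad b=-\frac{7+x_2}\eta\int_0^{x_1}\mu,\qquad|b|\le13.$$
The same is true for $\mu=\operatorname{sgn}\sin(\pi x_1/\eta)$. So the dependence on $\kappa$ cannot be dropped from Theorem 3 either.

One faulty step in [1] is the last lemma of its Section 2. It claims that a nonincreasing sequence with $y_{j+1}\le cb^j(y_j+\epsilon_j)y_j^\alpha$, $\epsilon_j\to0$ and $y_0$ small tends to $0$. A constant sequence $y_j=y$, with $\epsilon_j=y^{1-\alpha}/(cb^j)$, refutes this.

**Example 5.** Let $n=1$, $\lambda=1$ and $\mu=\mathbf 1_{\{x>0\}}$. Take $0\le g\in C_c^\infty(-\varepsilon,0)$ with $\int g=1$, and set
$$u(x,t)=\int_{-\infty}^t\frac{g(s)\,e^{-x^2/(4(t-s))}}{\sqrt{\pi(t-s)}}\,ds\quad(x\ge0),\qquad u(x,t)=u(0,t)-xg(t)\quad(x<0).$$
Both one-sided $x$-derivatives at $0$ equal $-g(t)$, so $u\ge0$ solves $\mu u_t=u_{xx}$. But $u(0,0)\ge(\pi\varepsilon)^{-1/2}$, while $u(\cdot,1)\le\pi^{-1/2}$.

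Thus, for solutions, (i) fails even at a flat elliptic–parabolic interface, and Theorem 3 cannot allow such an interface. By Theorem 2, these solutions lie in no fixed class $DG(\gamma)$. The reason is that (D1)–(D3) have no interface terms when $\overline{B_r}$ misses $I$, even if the enlarged ball crosses $I$.

## 3. Preliminaries

For a cylinder $Q=B\times J$, let $aQ=aB\times aJ$ be its concentric dilate. Balls and cylinders on which $u$ is estimated are compactly contained in its domain. "On a fraction $\delta$ of $E$" means on a subset of Lebesgue measure at least $\delta|E|$.

### Weights

By the standard properties of $A_\infty$ weights [12], there is $p\ge1$ such that, for $\omega\in\{w,\lambda\}$ and $E\subset B$,
$$c\Big(\frac{|E|}{|B|}\Big)^p\le\frac{\omega(E)}{\omega(B)}\le C\Big(\frac{|E|}{|B|}\Big)^{1/p}.\tag{4}$$
For concentric balls, (H) gives $\tau(B_r)/\tau(B_R)\le K^2(w(B_r)/w(B_R))^{1-2/q}$. Together with (4), this yields $\alpha\in(0,1]$ such that
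$$\tau(B_r(y))\le C(r/R)^\alpha\,\tau(B_R(x))\qquad\text{whenever }B_r(y)\subset B_R(x).\tag{5}$$

We use the weighted Poincaré inequalities of [13] (for $\omega=\lambda$) and [14] (for $\omega=w$). Under (H), for Lipschitz $f$ on a ball $B$ of radius $r$, there are numbers $c_\omega$ with
$$\frac1{\omega(B)}\int_B|f-c_\omega|^2\omega\le\frac{Cr^2}{\lambda(B)}\int_B|Df|^2\lambda.$$
They imply that, if $S\subset B$ and $w(S)\ge\delta w(B)$, then
$$\int_Bf^2\Big(\frac w{w(B)}+\frac\lambda{\lambda(B)}\Big)\le C_\delta\Big[\frac{r^2}{\lambda(B)}\int_B|Df|^2\lambda+\frac1{w(B)}\int_Sf^2w\Big].\tag{6}$$
Indeed, call the bracket $X^2$. By Chebyshev's inequality and (4), each of $|f|$, $|f-c_w|$, $|f-c_\lambda|$ is at most $C_\delta X$ on three quarters of $S$ in $w$-measure. At a common point we get $|c_w|+|c_\lambda|\le C_\delta X$, and (6) follows. Truncation and mollification extend (6) to $f\in W^{1,1}_{loc}$ with $Df\in L^2_{loc}(\lambda)$.

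### Two energy conditions

Assume $u\in L^2_{loc}(w\,dx\,dt)$ and $Du\in L^2_{loc}(\lambda\,dx\,dt)$. By (6), $u\in L^2_{loc}(\lambda\,dx\,dt)$ too. For $Q=B_r\times J$ put
$$\mathcal E(v,Q)=\iint_Qv^2\Big(\frac w{|J|}+\frac\lambda{r^2}\Big).$$
Fix $\Gamma\ge1$. We say that **(C) holds at $y$** if, for all truncations $v$, all $Q=B_r(y)\times J$ and all $a\in[\frac12,1)$,
$$\iint_{aQ}|Dv|^2\lambda\le\Gamma(1-a)^{-2}\,\mathcal E(v,Q).\tag{C}$$
A ball $B$ is **forward** if there is $S\subset B$ with $w(S)\ge w(B)/\Gamma$ such that, for each truncation $v$, a.e. $t$ and all $s<t$,
$$\int_Sv^2(\cdot,t)\,w\le\Gamma\,\mathcal E\big(v,B\times(s,t)\big).\tag{F}$$
**Backward** balls are defined by reversing time. By (4), a ball that contains a forward ball of comparable radius is forward, with a larger $\Gamma$.

Call $Q=B\times J$ a **$\theta$-cylinder** if $\theta\tau(B)\le|J|\le\tau(B)/\theta$ and $(1+\theta)Q$ is compactly contained in the domain. Rescaling $x,t$ and multiplying $w,\lambda$ by constants, we can *normalise* it so that $r=|J|=w(B)=\lambda(B)=1$. This preserves (H) and replaces $\Gamma$ by at most $\Gamma/\theta$.

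Constants $C,c>0$ may depend on $n$, (H), $\Gamma$, $\theta$ and $\kappa$. Further dependences are shown by subscripts.

## 4. Two lemmas

**Lemma 6.** *Let $Q=B\times J$ be a $\theta$-cylinder. Suppose that (C) holds at the centre of $B$ and that every ball in $B$ is forward or backward. Then every truncation satisfies $\sup_{\frac12Q}v^2\le C\,\mathcal E(v,Q)/w(B)$. In particular,*
$$\sup_{\frac12Q}v\le C\Big(\frac{|Q\cap\{v>0\}|}{|Q|}\Big)^{1/(2p)}\sup_Qv.\tag{7}$$

*Proof.* Normalise $Q$, and put
$$a_j=\tfrac12(1+2^{-j}),\qquad v_j=(v-1+2^{-j})_+,\qquad Y_j=\iint_{a_jQ}v_j^2\,(w+\lambda).$$
Each $v_j$ is a truncation of $u$. By homogeneity it suffices to show that $Y_0\le c$ implies $Y_j\to0$, for then $v\le1$ on $\frac12Q$.

Let $\sigma\le2^{-j-3}$. Cover $a_{j+1}B$, with bounded overlap, by balls $B'$ of radius $\sigma$ centred in it. Apply (F) or its mirror image on $B'$, with a time interval of length $\sigma$. Since $v_j\ge\sigma$ where $v_{j+1}>0$, the set $S$ belonging to $B'$ satisfies
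$$w\big(S\cap\{v_{j+1}(\cdot,t)>0\}\big)\le C\sigma^{-4}Y_j\qquad\text{for a.e. }t\in a_{j+1}J.$$
Also $w(S)\ge c\sigma^{np}$ by (4). So if $Y_j\le c_0\sigma^N$, with $N=np+4$ and $c_0$ small, then $v_{j+1}(\cdot,t)$ vanishes on half of $S$ in $w$-measure. In that case (6) and (5) give
$$\int_{B'}v_{j+1}^2(w+\lambda)\le C\sigma^\alpha\int_{B'}|Dv_{j+1}|^2\lambda.$$
The balls $B'$ lie in $\frac12(a_j+a_{j+1})B$. Sum over them, integrate in $t$, and use (C) on $a_jQ$. We obtain
$$Y_j\le c_0\sigma^N\quad\Longrightarrow\quad Y_{j+1}\le C_14^j\sigma^\alpha Y_j.$$
Take $\sigma_j=\varepsilon4^{-j/\alpha}$, where $\varepsilon\le\frac18$ satisfies $C_1\varepsilon^\alpha\le4^{-N/\alpha}$. If $Y_0\le c_0\varepsilon^N$, induction gives $Y_j\le c_0\sigma_j^N\to0$.

Finally, (7) follows from (4) and Jensen's inequality. ∎

**Lemma 7.** *Let $u\ge0$ and let $Q=B\times J$ be a $\theta$-cylinder. Suppose that (C) holds at the centre of $B$, that $B$ is forward, and that for some $h,\delta>0$ and $t_*\in J$,*
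$$|Q\cap\{t<t_*\}\cap\{u\ge h\}|\ge\delta|Q|.$$
*Then for each $\nu>0$ there is $c_1=c_{\delta,\nu}>0$ such that*

*(a) $|Q\cap\{t>t_*\}\cap\{u<c_1h\}|\le\nu|Q|$;*

*(b) for a.e. $t\in J$ with $t>t_*$, $u(\cdot,t)\ge c_1h$ on a fraction $c_1$ of $B$.*

*Proof.* Normalise so that $J=(0,1)$ and $h=1$. Let $\ell$ be a large integer.

*Choice of a level.* The sets $E=Q\cap\{k/4\le u<k\}$, for $k=1,4^{-1},\dots,4^{1-\ell}$, are disjoint, and $\int_B\lambda^{-1}\le C$ because $\lambda\in A_2$. So we can fix $k$ with $\iint_E\lambda^{-1}\le C/\ell$. Condition (C) for $(k-u)_+\le k$ on $(1+\theta)Q$ gives $\iint_E|Du|^2\lambda\le Ck^2$. By Cauchy–Schwarz,
$$\iint_E\big(1+|Du|/k\big)\le C\ell^{-1/2}.\tag{8}$$

*Good times.* Let $F(t)=|B\cap\{u(\cdot,t)<k\}|/|B|$. By (F) for $(k-u)_+$, (4) and Jensen's inequality, for a.e. $t$ and all $s\in(0,t)$,
$$w\big(S\cap\{u(\cdot,t)<k/2\}\big)\le C\Big(\frac1{t-s}\int_s^tF\Big)^{1/p}.$$
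Choose $\eta>0$ so that the right side is at most $w(S)/2$ whenever this average of $F$ is below $\eta$. By (4), there is $\delta'\in(0,\delta/2]$ such that the set
$$V=\{t\in J:\ u(\cdot,t)\ge k/2\text{ on a fraction }\delta'\text{ of }B\}$$
contains almost every $t$ for which $\int_s^t(\eta-F)>0$ for some $s<t$. Neither $\eta$ nor $\delta'$ depends on $\ell$. The hypothesis gives $|V\cap(0,t_*)|\ge\delta/2$.

For $t\in V$, the function $\min\{(k/2-u)_+,k/4\}$ vanishes on a fraction $\delta'$ of $B$. The unweighted $L^1$ Poincaré inequality therefore gives
$$|B\cap\{u(\cdot,t)<k/4\}|\le C_\delta\int_{E_t}|Du|/k,$$
where $E_t$ is the slice of $E$ at time $t$. With (8), this yields
$$\int_VF\le C_\delta\,\ell^{-1/2}.\tag{9}$$

*Almost every time after $t_*$ is good.* Put
$$G(t)=\max_{0\le s\le t}\int_s^t(\eta-F).$$
This function is Lipschitz and nonnegative, and $G(0)=0$. Since $G(t)-\int_0^t(\eta-F)$ is nondecreasing, $G'\ge\eta-F$ a.e. Moreover $\{G>0\}\subset V$ up to a null set, so $G'=0$ a.e. outside $V$. Hence, for $t\ge t_*$ and $\ell$ large,
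$$G(t)=\int_{V\cap(0,t)}G'\ \ge\ \frac{\eta\delta}2-C_\delta\,\ell^{-1/2}>0.$$
So almost every $t>t_*$ lies in $V$, which is (b) with $c_1=\min(\delta',4^{-\ell})$. If also $C_\delta\ell^{-1/2}\le\nu$, then (9) gives (a). ∎

**The elliptic case.** For a time-independent function $f$ on $\Omega\times\mathbb R$, every ball is forward, with $S=B$. So both lemmas apply as soon as $f$ satisfies (C) at the centre of $B$. Lemma 7, followed by (7) for $(c_1h-f)_+$, gives:

> **(S)** If $f\ge0$, and $f\ge h$ on a fraction $\delta$ of $B$, then $f\ge c_{\delta,\nu}h$ on a fraction $1-\nu$ of $B$, and $f\ge c_\delta h$ a.e. on $\frac12B$.

## 5. The Harnack inequality

**Proposition 8.** *Let $u\ge0$, let $B,t_1,t_2,J_1,J_2$ be placed as in Theorem 2(a), and let $Z\subset\Omega$. Assume:*

1. *(C) holds at every point.*
2. *Every ball disjoint from $Z$ is forward or backward.*
3. *$B$ contains a forward ball $B^*$ of radius $\kappa\rho$.*
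4. *If $Z\neq\emptyset$, then almost every slice $u(\cdot,t)$, viewed as a time-independent function, satisfies (C) at every point of $Z$; moreover $u\in L^\infty_{loc}(0,T;L^2_{loc}(w))$; and for each truncation $v$, a.e. $s$ and all $s'>s$,*
$$\sup_{(s,s')}\int_{\frac12B^*}v^2w\le\int_{B^*}v^2(\cdot,s)\,w+\frac\Gamma{(\kappa\rho)^2}\int_s^{s'}\!\!\int_{B^*}v^2\lambda.\tag{10}$$

*Then (1) holds.*

The set $Z$ will be the elliptic phase. For Theorem 3 and for the one-phase case, everything involving $Z$ can be skipped.

*Proof.* **Step 0: $u$ is locally bounded.** Away from $\overline Z$ this is Lemma 6. Near a point of $\overline Z$, take a small ball $B'$ centred in $Z$ with that point in $\frac14B'$, and normalise it. For a slice $f$, put $\Phi(a)=\int_{aB'}|Df|^2\lambda$.

Let $\frac12\le a<b\le1$. Apply (C) on $\frac{a+b}2B'$, and then (6) on a cover of this ball by balls of radius $\varepsilon(b-a)$ with bounded overlap. This gives
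$$\Phi(a)\le C\varepsilon^2\Phi(b)+C_\varepsilon(b-a)^{-np-2}\int_{B'}f^2w.$$
Fix $\varepsilon\le\frac12$ with $C\varepsilon^2\le\frac12$, and iterate along $a_j=1-\frac12\chi^j$, where $\chi^{np+2}=\frac34$. We get $\Phi(\frac12)\le C\int_{B'}f^2w$. By (6) and Lemma 6, $\sup_{\frac14B'}f^2\le C\int_{B'}f^2w$, which is locally bounded in time.

Now rescale so that $x_o=0$ and $\rho=w(B)=\lambda(B)=\tau=1$. Put
$$D=B\times J_1,\qquad m=\inf_{B\times J_2}u.$$

**Step 1: if $u\ge h$ on a fraction $\delta$ of $2D$, then $h\le C_\delta m$.** The ball $2B$ is forward because it contains $B^*$. Apply Lemma 7 on $2B\times(t_1-\frac\theta2,t_2+\frac\theta2)$ with $t_*=t_1+\frac\theta4$. Let $x\in B$ and $B_x=B_{1/10}(x)$.

If $B_x$ misses $Z$, use Lemma 7(a) with $\nu$ small, and then (7) for $(c_1h-u)_+$ on $B_x\times2J_2$. This gives $u\ge c_\delta h$ on $\frac12B_x\times J_2$.

If $z\in B_x\cap Z$, then $2B\subset B_{3.1}(z)\subset B_{4.2}(0)$. Lemma 7(b) and (S) on $B_{3.1}(z)$ give the same conclusion. Hence $m\ge c_\delta h$.

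**Step 2: small scales cost a power of the radius.** Write $\tau_r=\tau(B_r(y))$ and $Q_r(y,t)=B_r(y)\times(t-\tau_r,t+\tau_r)$. We claim that there are $\xi,r_0>0$, *independent of $\delta$*, such that
$$h\,r^\xi\le C_\delta m\tag{11}$$
in each of the following situations.

* **(E)** $z\in Z\cap\frac74B$, $r\le\frac12$, and $u(\cdot,s)\ge h$ on a fraction $\delta$ of $B_r(z)$ for all $s$ in a subset of $\frac74J_1$ of positive measure.
* **(P)** $(y,t)\in\frac32D$, $r\le r_0$, and $u\ge h$ on a fraction $\delta$ of $Q_r(y,t)$.

*Case (E).* By (S) on $B_{4r}(z)$, we have $u(\cdot,s)\ge c_\delta h$ on $B_{2r}(z)$. Each further doubling starts from a full ball, so it costs a fixed factor, which is at least $2^{-\xi}$ if $\xi$ is large. Thus $u(\cdot,s)\ge c_\delta r^\xi h$ on $B_{1/2}(z)$.

Apply (S) once more, on $B_3(z)\supset B$. Outside a subset of $B$ of measure $C\nu$, we get $u(\cdot,s)\ge k:=c_{\delta,\nu}r^\xi h$. For a.e. such $s$, (10) and (4) give
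$$\sup_{(s,s+\nu)}\int_{\frac12B^*}(k-u)_+^2\,w\le C\nu^{1/p}k^2.$$
Fix $\nu\le\theta/32$ so small that this forces $u(\cdot,t)\ge k/2$ on half of $\frac12B^*$, in $w$-measure, for a.e. $t\in(s,s+\nu)\subset2J_1$. Step 1 gives (11).

*Case (P).* Suppose first that $B_{4r}(y)$ misses $Z$. Say it is forward; the backward case is the mirror image. Put $\sigma=\max(\tau_r,\tau_{2r})$. Apply Lemma 7(a) on $B_{4r}(y)\times(t-5\sigma,t+5\sigma)$ with $t_*=t+\sigma$, and then (7) on $B_{4r}(y)\times(t+\sigma,t+5\sigma)$. This gives
$$u\ge c_\delta h\quad\text{on }Q_{2r}(y,t+3\sigma).$$

Repeat this as long as the current radius $R$ is at most $r_0$ and $B_{4R}(y)$ misses $Z$. After the first step, each step costs a fixed factor, which is again at least $2^{-\xi}$ if $\xi$ is large. By (5), the time shifts add up to at most $Cr_0^\alpha$. Fix $r_0\le\frac1{10}$ so small that all these cylinders stay in $\frac74D$.

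When the process stops, possibly at once, $u\ge c_\delta(r/R)^\xi h$ on a fraction $\delta$ of some $Q_R(y,t')$. If $R>r_0$, Step 1 gives (11). Otherwise $B_{4R}(y)$ contains a point $z\in Z$, and case (E) for $B_{5R}(z)$ gives (11).

**Step 3: choice of a point.** Put $\beta=\xi/\alpha$ and
$$M(a)=\sup_{aD}u,\qquad H=\sup_{1\le a<3/2}\big(\tfrac32-a\big)^\beta M(a).$$
By Step 0, $H$ is finite, and we may assume $H>0$. Choose $a$ such that $d=\frac32-a$ and $M=M(a)$ satisfy $d^\beta M\ge H/2$. Then $M(a+\frac d2)\le2^{\beta+1}M$.

By compactness, there is $(y,t)\in\overline{aD}$ such that $\sup u\ge M$ on every neighbourhood of $(y,t)$. Let $r=c\,d^{1/\alpha}$. By (5), for small $c$ we have $r\le r_0$ and
$$B_{3r}(y)\times(t-\tau_r,t+\tau_r)\subset(a+\tfrac d2)D.$$
On this cylinder, $v=(u-M/2)_+$ is at most $2^{\beta+1}M$.

If $B_r(y)$ misses $Z$, then (7) shows that $u\ge M/2$ on a fixed fraction of $Q_r(y,t)$. This is situation (P).

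If $z\in B_r(y)\cap Z$, then $B_r(z)$ is a neighbourhood of $y$. So $\sup_{B_r(z)}v(\cdot,s)\ge M/4$ for a set of times $s\in(t-\tau_r,t+\tau_r)$ of positive measure. For almost all these slices, (7) shows that $u(\cdot,s)\ge M/2$ on a fixed fraction of $B_{2r}(z)$. This is situation (E).

In both cases (11) gives $Mr^\xi\le Cm$, that is, $d^\beta M\le Cm$. Therefore
$$\sup_Du=M(1)\le2^\beta H\le2^{\beta+1}d^\beta M\le Cm.\qquad∎$$

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** (a) We check the hypotheses of Proposition 8 with $Z=\Omega_0$.

Let $y\in\Omega_+$, $Q=B_R(y)\times J$, $J=(s_0,s_3)$ and $a\in[\frac12,1)$. In (D1), take $r$ so small that $\overline{B_r(y)}\subset\Omega_+$, and take $\varepsilon=aR-r$, $\delta=(1-a)R$, $s_1=s_0$. Then $\Sigma=\emptyset$ and $s_2=s_0+(1-a)^2|J|$, so
$$\sup_{(s_2,s_3)}\int_{B_{aR}(y)}v^2\mu_++\int_{s_2}^{s_3}\!\!\int_{B_{aR}(y)}|Dv|^2\lambda\le\gamma(1-a)^{-2}\,\mathcal E(v,Q).\tag{12}$$
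The same choice of radii in (D3) gives, for $y\in\Omega_0$ and every $J$,
$$\int_J\int_{B_{aR}(y)}|Dv|^2\lambda\le\frac\gamma{(1-a)^2R^2}\int_J\int_{B_R(y)}v^2\lambda.\tag{13}$$

*Hypothesis 1.* Since $aJ\subset(s_2,s_3)$, inequality (12), its mirror image and (13) give (C) at every point outside $I$. These points are dense, so (C) holds everywhere by Fatou's lemma.

*Hypotheses 2 and 3.* Let $B_r(x)$ miss $\Omega_0$. One parabolic phase, say $\Omega_+$, carries at least half of $w(B_{r/8}(x))$. Put $S=\Omega_+\cap B_{r/8}(x)$ and pick $y\in S$. Then $S\subset B_{r/4}(y)$ and $B_{r/2}(y)\subset B_r(x)$. Apply (12) with $R=r/2$ and $a=\frac12$ to intervals $J\ni t$ with rational endpoints tending to $s$ and $t$. This gives (F). In particular, a ball on which $\mu>0$ a.e. is forward.

*Hypothesis 4.* Differentiate (13) in time for rational $y,R,a,k$, and extend to all values by continuity. This gives (C) on $\Omega_0$ for almost every slice. The $L^\infty L^2$ bound is part of the definition of the class. Finally, (10) is (D2) with $r=\delta=\kappa\rho/2$, because $\mu_-=0$ on $B^*$.

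Proposition 8 now gives (1). The case $\mu<0$ is its mirror image.

(b) Put $t_2=\sup J+\theta\tau/2$. Apply (a), with $\theta/2$, forward from any time of $J$ to $t_2$, and then backward from $t_2$ to any time of $J$.

(c) Almost every slice, viewed as a time-independent function on $5B\times\mathbb R$, satisfies (C) everywhere, and all its balls are forward. Apply Proposition 8 with $Z=\emptyset$ and $\kappa=\theta=1$. ∎

**Proof of Theorem 3.** Mollify the equation in time and test it with $\pm v\zeta^2$, where $\zeta$ is a compactly supported Lipschitz cutoff. Since $\mu$ does not depend on $t$, the usual computation gives, whatever the sign of $\mu$,
$$\iint|Dv|^2\zeta^2\lambda\le\iint v^2\big(4L^2|D\zeta|^2\lambda+\mu\,\partial_t(\zeta^2)\big).$$
A cutoff between $aQ$ and $Q$ gives (C).

Suppose $\mu>0$ a.e. on a ball $B'$. Take $\zeta=\varphi(x)\psi$, where $\varphi$ is a cutoff between $\frac12B'$ and $B'$. Let the time factor $\psi$ rise linearly from $0$ to $1$ on $(s,t)$ and fall linearly to $0$ on $(t,t+\varepsilon)$. Letting $\varepsilon\to0$ at a Lebesgue point $t$ of $\int v^2\varphi^2\mu\,dx$ gives (F) with $S=\frac12B'$. Likewise, a ball on which $\mu<0$ a.e. is backward.

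By hypothesis, every ball in $5B$ is therefore forward or backward. Proposition 8, with $\Omega=5B$ and $Z=\emptyset$, gives (a), and (b) follows as before. ∎

## References

1. F. Paronetto, *A Harnack's inequality for mixed type evolution equations*, J. Differential Equations 260 (2016). Statements and numbering refer to arXiv:1508.07836.
2. E. DiBenedetto, N. S. Trudinger, *Harnack inequalities for quasi-minima of variational integrals*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 295–308.
3. E. DiBenedetto, *Harnack estimates in certain function classes*, Atti Sem. Mat. Fis. Univ. Modena 37 (1989), 173–182.
4. U. Gianazza, V. Vespri, *Parabolic De Giorgi classes of order $p$ and the Harnack inequality*, Calc. Var. Partial Differential Equations 26 (2006), 379–399.
5. J. Kinnunen, N. Marola, M. Miranda Jr., F. Paronetto, *Harnack's inequality for parabolic De Giorgi classes in metric spaces*, arXiv:1106.5356.
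6. N. Liao, *Remarks on parabolic De Giorgi classes*, arXiv:2004.14324.
7. F. G. Düzgün, S. Mosconi, V. Vespri, *Harnack and pointwise estimates for degenerate or singular parabolic equations*, arXiv:1901.10594.
8. F. Chiarenza, R. Serapioni, *A Harnack inequality for degenerate parabolic equations*, Comm. Partial Differential Equations 9 (1984), 719–749.
9. C. E. Gutiérrez, R. L. Wheeden, *Harnack's inequality for degenerate parabolic equations*, Comm. Partial Differential Equations 16 (1991), 745–770.
10. F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, arXiv:1607.08068.
11. F. Paronetto, *A Harnack inequality for solutions of elliptic-parabolic equations*, arXiv:2303.15357.
12. J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
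13. E. B. Fabes, C. E. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982), 77–116.
14. S. Chanillo, R. L. Wheeden, *Weighted Poincaré and Sobolev inequalities and estimates for weighted Peano maximal functions*, Amer. J. Math. 107 (1985), 1191–1226.
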